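\documentclass[10pt]{amsart}
\usepackage[paper=a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Satellites of two-bridge links]{Satellites of two-bridge links which are topologically concordant to the Hopf link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Krcatovich and Park proved that the topological concordance class of the Hopf link contains infinitely many smooth concordance classes which have a representative with unknotted components, but none with trivial Alexander polynomial. We give a short proof, using new examples, in which no knot Floer complex is computed.
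\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

A knot with trivial Alexander polynomial is topologically slice by Freedman's theorem \cite[11.7B]{FQ}, and Davis \cite{Davis} showed that a 2-component link with trivial Alexander polynomial is topologically concordant to the Hopf link. Both statements fail smoothly. For knots this was noticed by Akbulut and Casson (see \cite{CochranGompf}). Counterexamples among links with unknotted components were found by Cha, T.~Kim, Ruberman and Strle \cite{CKRS} and by Davis and Ray \cite{DavisRay}.

One might still hope that examples with trivial Alexander polynomial account for the whole difference between the two categories. Hedden, Livingston and Ruberman \cite{HLR} showed that this is false for knots, and Cochran and Horn \cite{CochranHorn} later found a shorter proof. The case of links was settled by M.~H.~Kim, Krcatovich and Park \cite{KKP}. Our purpose is to give a simpler proof of their theorem.

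\begin{theoremalpha}[{\cite[Theorem A]{KKP}}]\label{theorem:A}
There is an infinite family of $2$-component links with the following properties.
\begin{enumerate}
\item Both components of each link are unknotted.
\item Each link is topologically concordant to the Hopf link.
\item No link in the family is smoothly concordant to a $2$-component link with trivial Alexander polynomial.
\item No two links in the family are smoothly concordant.
\end{enumerate}
\end{theoremalpha}

Throughout, $D$ is the positive untwisted Whitehead double of the right handed trefoil, and $4D$ is the connected sum of four copies of $D$. Our links $L_m$ are indexed by the primes $m\geq 11$. To obtain $L_m$, we take a two-bridge link which is smoothly concordant to the Hopf link, and tie $D$ into it along a curve on the bridge sphere which separates the points of one component from those of the other. Properties (1) and (2) follow quickly from this description.

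For a 2-component link $L$, let $M_L$ be the $\Z_2\oplus\Z_2$-cover of $S^3$ branched along $L$. We will see that
\[M_{L_m}\cong S^3_{m^2/(m+1)}(4D).\]
Properties (3) and (4) then come together from two statements about the Ozsv\'ath--Szab\'o correction terms, or $d$-invariants. The first is a form of the obstruction of \cite[Theorem 3.2]{HLR} which only involves counting.

\begin{theoremalpha}\label{theorem:B}
Let $L$ and $L'$ be smoothly concordant $2$-component links with linking number $1$. If a prime $m$ divides $|H_1(M_L)|$ but not $|H_1(M_{L'})|$, then $M_L$ has $m$ distinct Spin$^c$ structures with the same $d$-invariant.
\end{theoremalpha}

\begin{theoremalpha}\label{theorem:C}
If $m\geq 11$ is prime, then no $m$ distinct Spin$^c$ structures on $S^3_{m^2/(m+1)}(4D)$ have the same $d$-invariant.
\end{theoremalpha}

The proof in \cite{KKP} blows down one component and passes to a double branched cover, which is $9/4$-surgery on a knot. The obstruction is then the difference of two adjacent terms $V_0$ and $V_1$ of the $V_k$-sequence of that knot. Most of \cite{KKP} is spent determining these two numbers for a family of sums of cables and Whitehead doubles, by means of $\nu^+$-equivalence, its invariance under satellite operations, sums of staircase complexes and reduced knot Floer complexes. We keep the knot fixed and let the slope grow. The obstruction then compares $V_0$ with $V_{(m-1)/2}$. The first is positive because $\tau(D)=1$, and the second is zero because $D$ has genus one, so none of that machinery is needed. Our links are not those of \cite{KKP}, and we make no claim about their particular examples.

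Several ideas are borrowed. As in \cite{KKP}, we infect a link concordant to the Hopf link by a topologically slice knot and apply the Ni--Wu formula to a branched cover. The use of distinct primes comes from \cite{HLR}. The closest precedent for Theorem~\ref{theorem:C} is the calculation by Cochran and Horn \cite{CochranHorn} of correction terms of $S^3_{m^2/(m-1)}(D\#D)$, which uses the knot Floer complex of $D\#D$. Branched covers along link components are used for related questions in \cite{CKRS,ChaRuberman}, and our two-bridge links belong to Lisca's family $\mathcal{F}_2$ \cite{Lisca}. What we add is a choice of infection curve and cover which keeps the components unknotted and still produces a surgery on a knot with large slope.

Theorems \ref{theorem:B} and \ref{theorem:C} are proved in Sections \ref{section:obstruction} and \ref{section:d}. Section~\ref{section:main} constructs the links and deduces Theorem~\ref{theorem:A}.

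\section{An obstruction from the $\Z_2\oplus\Z_2$-cover}\label{section:obstruction}

\subsection{Homology of the cover}
Write $E_L$ for the exterior of a knot or link $L$. If $L$ has two components, then $M_L$ is the branched cover associated to $\pi_1(E_L)\to H_1(E_L;\Z_2)=\Z_2\oplus\Z_2$, oriented by lifting the orientation of $S^3$. It does not depend on the order or the orientations of the components.

\begin{lemma}\label{lemma:order}
If $L=K_1\sqcup K_2$ has linking number $1$, then $H_1(M_L)$ is finite, of order
\[|\Delta_L(-1,1)\,\Delta_L(1,-1)\,\Delta_L(-1,-1)|.\]
In particular, $H_1(M_L)=0$ if $L$ has trivial Alexander polynomial.
\end{lemma}

\begin{proof}
For this cover, the Mayberry--Murasugi formula \cite{MM} (see also \cite[Theorem 1.1]{Porti}) reads
\[|H_1(M_L)|=|\Delta_{K_1}(-1)\,\Delta_{K_2}(-1)\,\Delta_L(-1,-1)|,\]
where an infinite group is given order zero. Since the linking number is $1$, the Torres formula \cite{Torres} gives $\Delta_{K_1}(t)=\Delta_L(t,1)$ and $\Delta_{K_2}(t)=\Delta_L(1,t)$ up to units. Each of the three factors is congruent to $\Delta_L(1,1)=\pm1$ modulo $2$, so the product is nonzero.
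\end{proof}

\subsection{Proof of Theorem \ref{theorem:B}}
To a rational homology sphere $Y$ with a Spin$^c$ structure $\mathfrak{s}$, Ozsv\'ath and Szab\'o assign a rational number $d(Y,\mathfrak{s})$ which is invariant under smooth Spin$^c$ rational homology cobordism \cite[Theorem 1.2]{OSd}. The topological steps below go back to Casson and Gordon \cite{CassonGordon}.

\begin{proof}[Proof of Theorem \ref{theorem:B}]
Let $E_C$ be the exterior of a smooth concordance $C$ from $L$ to $L'$. The inclusions of $E_L$ and $E_{L'}$ in $E_C$ are homology equivalences. So there is a $\Z_2\oplus\Z_2$-cover $W$ of $S^3\times[0,1]$, branched along $C$, which is a smooth cobordism from $M_L$ to $M_{L'}$. By the transfer exact sequence, a double cover of a $\Z_2$-acyclic pair is $\Z_2$-acyclic. Apply this twice to $(E_C,E_L)$, and glue back the neighborhood of the branch set, which is a product cobordism. We get $H_*(W,M_L;\Z_2)=0$, and likewise for $M_{L'}$. Hence $W$ is a rational homology cobordism between rational homology spheres.

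Consider the exact sequence
\[H^2(W)\longrightarrow H^2(\partial W)\longrightarrow H^3(W,\partial W),\]
and let $I$ be the image of the first map. Poincar\'e duality identifies the second map with $\iota_*\colon H_1(\partial W)\to H_1(W)$. As $H_1$ and $H_2$ of both spaces are finite, the universal coefficient theorem identifies the first map with the Pontryagin dual of $\iota_*$. The two images therefore have the same order, and so
\[|I|^2=|H^2(\partial W)|=|H_1(M_L)|\cdot|H_1(M_{L'})|.\]
Thus $I$ contains an element of order $m$, say the restriction of $\xi\in H^2(W)$. Its component in $H^2(M_{L'})$ is zero, because that group has no $m$-torsion. Choose any Spin$^c$ structure $\mathfrak{t}$ on $W$. The structures $\mathfrak{t}+k\xi$ with $0\leq k<m$ have distinct restrictions to $M_L$ and a common restriction $\mathfrak{s}'$ to $M_{L'}$. Each of these $m$ structures on $M_L$ has $d$-invariant $d(M_{L'},\mathfrak{s}')$.
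\end{proof}

\section{Computation of $d$-invariants}\label{section:d}

\subsection{Surgery formulas}
Let $p$ and $q$ be coprime positive integers, and label the Spin$^c$ structures on $S^3_{p/q}(K)$ by the integers $0\leq i<p$ in the standard way. Let $U$ be the unknot. Ni and Wu \cite[Proposition 1.6 and Remark 2.10]{NiWu} showed that
\begin{equation}\label{equation:NiWu}
d(S^3_{p/q}(K),i)=d(S^3_{p/q}(U),i)-2\max\bigl\{V_{\lfloor i/q\rfloor}(K),\,V_{\lfloor (p+q-1-i)/q\rfloor}(K)\bigr\}.
\end{equation}
Here the $V_k(K)$ are nonnegative integers, and $V_k(K)=0$ when $k$ is at least the genus of $K$ \cite[Section 2.2]{NiWu}. Moreover, $V_0(K)>0$ if $\tau(K)>0$ \cite[Proposition 2.3]{HomWu}. For $p>q$, the first term on the right is given by the recursion \cite[Proposition 4.8]{OSd}
\begin{equation}\label{equation:lens}
d(S^3_{p/q}(U),i)=\frac{(2i+1-p-q)^2}{4pq}-\frac14-d(S^3_{q/r}(U),j),
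\end{equation}
where $r$ and $j$ are the residues of $p$ and $i$ modulo $q$, and the last term is zero if $q=1$.

The knot $D$ has genus one and $\tau(D)=1$ \cite{Hedden}, and $\tau$ is additive \cite{OStau}. Hence
\begin{equation}\label{equation:V}
V_0(4D)>0\qquad\text{and}\qquad V_k(4D)=0\ \text{ for }k\geq4.
\end{equation}

\subsection{Proof of Theorem \ref{theorem:C}}
\begin{proof}
Put $p=m^2$, $q=m+1$ and $d_i=d(S^3_{p/q}(4D),i)$. Then $p+q-1=mq$ and $p\equiv1\pmod q$. Applying \eqref{equation:lens} twice and substituting in \eqref{equation:NiWu}, we find
\begin{equation}\label{equation:di}
d_i=\frac1q\left(\frac{i(i-mq)}{m^2}-j(j-q)\right)-2\max\bigl\{V_{\lfloor i/q\rfloor},\,V_{\lfloor (mq-i)/q\rfloor}\bigr\},
\end{equation}
where $j$ is the residue of $i$ modulo $q$ and $V_k=V_k(4D)$.

Suppose that $d_i=d_{i'}$ and $m\nmid i$. Multiplying \eqref{equation:di} by $q$ and reducing modulo $\Z$ shows that $m^2$ divides $(i-i')(i+i'-mq)$. The sum of these two factors is $2i-mq$, which is prime to $m$, so one of them is divisible by $m^2$. This leaves at most two possibilities for $i'$. Consequently, if $m$ distinct labels have the same $d$-invariant, then they are exactly the $m$ multiples of $m$ in $[0,m^2)$.

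Two of these multiples are $i=0$ and $i=mq/2$. The corresponding residues are $j=0$ and $j=q/2$, so in both cases the first term of \eqref{equation:di} vanishes. By \eqref{equation:V},
\[d_0\leq-2V_0<0\qquad\text{and}\qquad d_{mq/2}=-2V_{(m-1)/2}=0.\]
So the multiples of $m$ do not all have the same $d$-invariant.
\end{proof}

\section{Proof of Theorem \ref{theorem:A}}\label{section:main}

\subsection{The links $L_m$}
We use the usual description of two-bridge links by slopes (see \cite[Chapter 12]{BZ}). Let $T=\R^2/\Z^2$, let $S=T/\{\pm1\}$ be the quotient sphere, and let $P\subset S$ be the set of four branch points. For a primitive vector $x\in\Z^2$, a line of direction $x$ which misses $\frac12\Z^2$ projects to a simple closed curve $c_x\subset S-P$. Its preimage in $T$ consists of two parallel curves of class $x$. The curve $c_x$ splits $P$ into two pairs of the form $\{a,a+x/2\}$, so $c_x$ and $c_y$ split $P$ in the same way exactly when $x\equiv y\pmod2$.

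Let $(B_x,t_x)$ be the rational tangle with boundary $(S,P)$ in which $c_x$ bounds a disk separating the two arcs. Its double branched cover is a solid torus with boundary $T$ and meridian $x$.

\begin{definition}
For an odd integer $m\geq3$, consider the primitive vectors
\[u=(1,0),\qquad w=(1,2),\qquad v=m^2w+(m+1)u=(m^2+m+1,\,2m^2).\]
Let $R_m$ be the two-bridge link $t_u\cup t_v$ in $S^3=B_u\cup_SB_v$. We orient $S^3$ so that $S=\partial B_u$ has the orientation coming from $\R^2$. Let $\eta=c_w$, an unknotted curve disjoint from $R_m$. Define $L_m$ to be the image of $R_m$ under an untwisted, orientation preserving identification of the solid torus $E_\eta$ with a tubular neighborhood of $D$.
\end{definition}

Equivalently, $L_m$ is obtained by replacing a neighborhood of $\eta$ with $E_D$. The meridian of $D$ is glued to the longitude of $\eta$, which is a parallel copy of $\eta$ in $S$, and the longitude of $D$ is glued to the meridian of $\eta$.

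\begin{lemma}\label{lemma:unknotted}
The link $L_m$ has two components, and both are unknotted.
\end{lemma}

\begin{proof}
Since $u\equiv v\pmod2$, the link $R_m$ has two components. Each is made of one arc of $t_u$ and one arc of $t_v$, so it is a one-bridge knot, hence an unknot. Since also $w\equiv u\pmod 2$, the curve $\eta$ cuts $S$ into two disks, one meeting only the first component and the other only the second. Thus each component misses a disk bounded by $\eta$, and so lies in a ball in $E_\eta$. It therefore stays unknotted when $E_\eta$ is re-embedded.
\end{proof}

\begin{lemma}\label{lemma:concordant}
The link $L_m$ is topologically concordant to the Hopf link.
\end{lemma}

\begin{proof}
We first treat $R_m$. The vector $z=(\frac{m+1}2,m)$ is primitive and satisfies $v=u+2\det(u,z)\,z$. A Dehn twist along $c_z$ lifts to a product of twists along two curves of class $z$, which acts on $H_1(T)$ by $x\mapsto x\pm2\det(x,z)\,z$. So one of the two Dehn twists along $c_z$, call it $\varphi$, takes $c_u$ to $c_v$. Hence $R_m$ is obtained by gluing two copies of $(B_u,t_u)$ by $\varphi$.

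As $m$ is odd, $z\not\equiv u\pmod2$, so each arc of $t_u$ has one endpoint on each side of $c_z$. Write $B_u=D^2\times[0,1]$, where $\partial D^2\times[0,1]$ is a neighborhood of $c_z$ in $S-P$. Then $t_u$ becomes a 2-string link $\beta$. Gluing the two copies by the identity would give the closure of $\beta\overline\beta$, where $\overline\beta$ is the reflection of $\beta$ in a horizontal disk. We may take $\varphi$ to be supported in a collar of the boundary of $D^2\times\{0\}$, and gluing by $\varphi$ then inserts a full twist $\sigma^{\pm2}$ in the two strands. So $R_m$ is the closure of $\beta\overline\beta\sigma^{\pm2}$. For any string link $\beta$, the product $\beta\times[0,1]$ provides a smooth concordance from $\beta\overline\beta$ to the trivial string link. Therefore $R_m$ is smoothly concordant to the closure of $\sigma^{\pm2}$, which is the Hopf link.

Since $\Delta_D=1$, there is a locally flat concordance from $D$ to the unknot \cite[11.7B]{FQ}. It has a neighborhood $S^1\times D^2\times[0,1]$ \cite[Section 9.3]{FQ}, which we may trivialize so as to induce the zero framing at both ends. Placing $R_m\times[0,1]\subset E_\eta\times[0,1]$ in this neighborhood gives a topological concordance from $L_m$ to $R_m$.
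\end{proof}

From now on, $L_m$ is oriented so that its linking number is $1$.

\subsection{The branched cover of $L_m$}

\begin{proposition}\label{proposition:cover}
There is an orientation preserving diffeomorphism $M_{L_m}\cong S^3_{m^2/(m+1)}(4D)$.
\end{proposition}

\begin{proof}
We begin with $M_{R_m}$. The deck transformation $(1,1)\in\Z_2\oplus\Z_2$ acts freely, because the stabilizers of the branch points are the two coordinate subgroups. The quotient is the double branched cover of $R_m$, namely the lens space with Heegaard torus $T$ and meridians $u$ and $v$. Its fundamental group $\Z^2/\langle u,v\rangle$ is cyclic, so it has just one subgroup of index two, the image of
\[\Lambda=\Z\oplus2\Z=\langle u,w\rangle.\]
Hence $M_{R_m}=N_u\cup N_v$, where $N_u$ and $N_v$ are solid tori with common boundary $\R^2/\Lambda$ and with meridians $u$ and $v$.

As $u,w$ is a basis of $\Lambda$, we can write $N_u=D^2\times S^1$, with $\partial D^2$ of class $u$ and the $S^1$ factor of class $w$. The preimage of $\eta$ consists of four parallel curves of class $w$ in $\R^2/\Lambda$, each mapping homeomorphically to $\eta$. After $\eta$ is pushed slightly into $B_u$, they become four fibers $\{a_i\}\times S^1$ of $N_u$, and the longitude of $\eta$ lifts to nearby fibers.

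The covers of $R_m$ and of $L_m$ agree over the exterior of $R_m\cup\eta$. Indeed, both send the meridians of the two link components to the standard generators of $\Z_2\oplus\Z_2$, and both send the meridian of $\eta$ to zero; for $L_m$ this holds because that curve is the longitude of $D$. The meridian of $D$ is the longitude of $\eta$, which lifts to closed curves, so the cover of $L_m$ is trivial over $E_D$. It follows that $M_{L_m}=X\cup N_v$, where
\[X=(F\times S^1)\cup(\text{four copies of }E_D)\]
and $F$ is $D^2$ with small open disks about the $a_i$ removed. Each copy of $E_D$ has its meridian glued to a fiber and its longitude glued to an inner boundary circle of $F$.

This is the standard decomposition of the exterior of a connected sum of four knots. All four copies of $E_D$ carry their usual orientation, and Whitehead doubles are reversible, so $X=E_{4D}$. The fiber $w$ is a meridian. The curve $u$ bounds the union of $F$ and four Seifert surfaces, so it is a longitude. Our orientation convention gives $u\cdot w=1$ on $\partial X$, which is the sign of $\lambda\cdot\mu$ for a standard meridian--longitude pair $(\mu,\lambda)$ on the boundary of a knot exterior. Finally, $N_v$ fills $X$ along $v=m^2w+(m+1)u$.
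\end{proof}

Theorem \ref{theorem:A} is now a consequence of the following statement.

\begin{theorem}\label{theorem:main}
Let $m\geq11$ be prime. If $L_m$ is smoothly concordant to a link $L'$, then $m$ divides $|H_1(M_{L'})|$.
\end{theorem}

\begin{proof}
By Proposition \ref{proposition:cover}, $|H_1(M_{L_m})|=m^2$. If $m$ did not divide $|H_1(M_{L'})|$, then Theorem~\ref{theorem:B} would give $m$ distinct Spin$^c$ structures on $S^3_{m^2/(m+1)}(4D)$ with the same $d$-invariant. This contradicts Theorem~\ref{theorem:C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:A}]
Take the links $L_m$ for all primes $m\geq11$. Properties (1) and (2) are Lemmas~\ref{lemma:unknotted} and~\ref{lemma:concordant}. A link $L'$ concordant to $L_m$ has linking number $1$, so if its Alexander polynomial were trivial, then Lemma~\ref{lemma:order} would give $|H_1(M_{L'})|=1$. If $n\neq m$ is another prime in the family, then $|H_1(M_{L_n})|=n^2$. Neither order is divisible by $m$, so Theorem~\ref{theorem:main} gives (3) and (4).
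\end{proof}

\begin{remark}
The same proof works with $D$ replaced by any topologically slice knot $J$ with $\tau(J)>0$, for all primes $m>8g(J)$. Some of the four summands in Proposition~\ref{proposition:cover} may then be reversed, which affects neither $\tau$ nor the genus.
\end{remark}

\end{document}
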